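\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\sea}{|\mathrm{sea}\rangle}
\newcommand{\osc}{\mathop{\rm osc}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\Large\bf Weyl anomaly from real pair production in a gravitational field\\[2pt]
--exact sum rules over the fermion mass--}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct the Fock state into which the Dirac sea evolves under a finite,
space- and time-dependent Weyl factor $\Omega$, and we recover the Weyl anomaly
from the probability that real pairs are created. In $1+1$ dimensions we
integrate the vacuum decay exponent over the logarithm of the fermion mass and
subtract the same integral for the background with $t$ and $x$ exchanged. Under
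an explicit bound on $\Omega$ the result is exactly $\pi$ times the Liouville
action. For larger $\Omega$ the difference is expressed through the complex
zeros of the vacuum amplitude. No ultraviolet regulator and no expansion in
$\Omega$ are used. For plane-symmetric $\Omega$ in $3+1$ dimensions we obtain
the full anomaly-induced action, with Euler coefficient $11/360$. For every
smooth monotonic expansion of a flat universe between static epochs, however
large or fast, we obtain the anomaly-induced action in all even dimensions.
These results extend the known spectral sum rules to all orders in the Weyl
factor.
\end{abstract}

\section{Introduction}

An external field can lift fermions out of the Dirac sea. This happens in an
electric field \cite{schwinger} and in an expanding universe \cite{parker}. The
strength of the effect is measured by the vacuum decay exponent
\begin{align*}
 w=-\log|\langle\mathrm{out}|\mathrm{in}\rangle|^2=2\Im W ,
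\end{align*}
where $W$ is the effective action. Since $e^{-w}$ is the probability that no
pair is created, $w$ has no renormalization ambiguity.

The chiral anomaly can be read off from the particles and holes created in this
way \cite{nn}. Habara, Nielsen and Ninomiya \cite{hnn} proposed that the Weyl
anomaly \cite{cd} has a similar origin. For an infinitesimal Weyl transformation
$\omega$ in two dimensions they wrote the transformed sea as a multiple of the
original sea plus one-pair states. Multiplying the coefficients over all
time-slices and applying a heat kernel regulator, they found the factor
$J_\omega=\exp\frac1{24\pi}\int\omega\sqrt g R$. As they point out, the pair
states make no direct contribution at this order. Moreover the pairs are virtual.
For a massless fermion a localized Weyl factor gives $w=0$ exactly.

Established relations between the anomaly and real pairs use a massive field
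and hold at a fixed order in the metric. At second order there is the spectral
sum rule for the central charge \cite{cardy}, worked out for fermions in
\cite{bk}. Recent treatments in two and four dimensions are given by Mottola
\cite{mottola}. At fourth order there is the dilaton sum rule of Komargodski and
Schwimmer \cite{ks}. A pointwise proportionality between the production rate and
the anomaly was suggested in \cite{chernodub}; the relation found below is of a
different kind. The closest exact result known to us is that of Ageeva and
Stepanov \cite{as}. They use Korteweg--de Vries trace identities to compute
momentum moments of the decay exponent of scalar and tensor perturbations in a
homogeneous universe.

This article has two aims. The first is to give the pair production state for a
finite Weyl factor and any mass, with all its multi-pair components. The second
is to derive from it the identity
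\begin{align}
 \frac1\pi\int_0^\infty\frac{dm}{m}\,\big[w(m)-w^\vee(m)\big]
 =\frac1{24\pi}\int dt\,dx\;\partial_\mu\Omega\,\partial^\mu\Omega
 \label{main}
\end{align}
and its analogues in higher dimensions. Here $w(m)$ is the exact exponent of a
Dirac fermion of mass $m$ in the metric $e^{2\Omega(t,x)}\eta_{\mu\nu}$, and
$w^\vee(m)$ is the exponent in the crossed metric
$e^{2\Omega(x,t)}\eta_{\mu\nu}$. The right hand side is the Liouville action,
whose variation is the Weyl anomaly. The conditions for \eqref{main} are stated
in section \ref{s31}. Although $w$ is a nonlinear and nonlocal functional of
$\Omega$, everything beyond the second order cancels on the left.

Real pairs require Lorentzian signature, so we work on the Minkowski plane
instead of the Euclidean cylinder of \cite{hnn}. We slice it by null lines and
use their affine parameter as a coordinate, which is Polyakov's light-cone gauge
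\cite{polyakov}. In this frame $m^2$ multiplies a fixed positive operator. The
vacuum amplitude is therefore bounded and analytic in a half-plane of $m^2$. The
two halves of the boundary describe pair production in the two metrics, and the
point $m^2=0$ between them carries the anomaly.

The paper is arranged as follows. Section \ref{s2} sets up the Dirac sea on null
lines. Section \ref{s3} states the sum rule and derives it from the pair
production state. Section \ref{s4} treats higher dimensions, and section
\ref{s5} contains the conclusion and outlooks. Technical steps are collected in
three appendices.

\section{Massive fermion and the Dirac sea on null lines}\label{s2}

We take $g_{\mu\nu}=e^{2\Omega}\eta_{\mu\nu}$ in $D$ dimensions, with signature
$(+,-,\dots,-)$ and $R>0$ for de Sitter space. Contractions and $\Box$ refer to
$\eta_{\mu\nu}$. After multiplication by $e^{(D-1)\Omega/2}$ the Dirac field
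obeys the flat equation with mass $me^{\Omega}$.

For $D=2$ put $u=(t-x)/2$ and $v=(t+x)/2$, so that $\Box=\partial_u\partial_v$
and $dt\,dx=2\,du\,dv$. For later use we allow a complex mass and study
\begin{align}
 i\partial_v\psi_R=r\bar\mu\,\psi_L,\qquad i\partial_u\psi_L=r\mu\,\psi_R,
 \qquad \mu=e^{\sigma+i\vartheta},\qquad z\equiv r^2 .
 \label{dirac}
\end{align}
The real functions $\sigma,\vartheta$ are smooth, and constant outside a box
$|u|,|v|<L$. The two-dimensional problem is $r=m$, $\sigma=\Omega$,
$\vartheta=0$. Subscripts $u,v$ on $\sigma,\vartheta,\Omega$ denote derivatives
in the coordinates $(u,v)$.

On each line of constant $v$ we introduce the affine parameter and the
corresponding field,
\begin{align}
 \lambda=\int_{-L}^u e^{2\sigma(u',v)}du',\qquad
 \chi(\lambda,v)=\psi_R/\bar\mu,\qquad p=i\partial_\lambda .
 \label{frame}
\end{align}
The map $\psi_R\mapsto\chi$ is unitary from $L^2(du)$ to $L^2(d\lambda)$. The
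second equation of \eqref{dirac} becomes $p\psi_L=r\chi$. The first becomes,
with $\partial_v$ now taken at fixed $\lambda$,
\begin{align}
 i\partial_v\chi=\Big(\frac zp+A\Big)\chi,\qquad A=-\tfrac12(fp+pf)-h,\qquad
 f=\partial_v\lambda\big|_u,\quad h=\vartheta_v .
 \label{lf}
\end{align}
A prime will denote $\partial_\lambda$. The functions $f'=2\sigma_v$ and $h$ have
compact support, $f$ is bounded, and $A=0$ for $|v|\ge L$.

In the flat regions the sign of $p$ is the sign of the energy. We define $\sea$
by filling all modes $e^{-ip\lambda}$ with $p<0$. As usual on a null plane
\cite{lks}, this state does not depend on the mass. It is the in-vacuum at
$v=-L$ and the out-vacuum at $v=L$. Let $b^\dagger(p)$ create a particle and
$d^\dagger(q)$ a hole in the mode $-q$, where $p,q>0$. The normal ordered
Hamiltonian of \eqref{lf} is
\begin{align}
 H(v)=zP^-+\hat A_0(v)+V(v),\qquad
 P^-=\int_0^\infty\frac{dp}{p}\,(b^\dagger b+d^\dagger d)\ \ge0 .
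 \label{ham}
\end{align}
Here $\hat A_0$ comes from the part of $A$ that preserves the sign of $p$. It
annihilates $\sea$ and conserves the number of pairs. The remaining part is
$V=B^\dagger(\xi_v)+B(\xi_v)$, where
\begin{gather}
 B^\dagger(\xi)=\int_0^\infty\! dp\,dq\;\xi(p,q)\,b^\dagger(p)d^\dagger(q),
 \nonumber\\
 \xi_v(p,q)=-\frac1{2\pi}\Big[\frac{p-q}2\hat f(p+q)+\hat h(p+q)\Big],
 \label{xi}
\end{gather}
and $\hat f(Q)=\int e^{iQ\lambda}f\,d\lambda=i\widehat{f'}(Q)/Q$ for $Q>0$. The
kernel $\xi_v$ and its $v$-derivatives are bounded and rapidly decreasing. We
write $\|\xi\|_2$ for its $L^2$ norm and $\|\xi\|$ for its norm as an integral
operator. We also identify a kernel $\xi$ with the one-pair state
$B^\dagger(\xi)\sea$.

Negative $z$ has a physical meaning too. Eliminating $\psi_L$ gives
$i\partial_v\psi_R=z\bar\mu(i\partial_u)^{-1}\mu\psi_R$. The antiunitary map
$\psi_R(u,v)\mapsto\overline{\psi_R(-u,v)}$ commutes with $i\partial_u$, so it
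preserves the in- and out-seas. For real $z$ it changes the equation by
\begin{align}
 z\to-z,\qquad \mu(u,v)\to\mu^\vee(u,v)=\overline{\mu(-u,v)} .
 \label{cross}
\end{align}
The reflection $u\to-u$ is the exchange of $t$ and $x$. Hence the pair production
probabilities at $z=-r^2$ are those of the crossed background at $z=+r^2$.

\section{Weyl anomaly from real pairs}\label{s3}

\subsection{Sum rule for a finite Weyl transformation}\label{s31}

Let $|\Phi(v)\rangle$ be the state that evolves from $|\Phi(-L)\rangle=\sea$
under \eqref{ham}, and put
\begin{align*}
 \Delta(v,z)=\langle\mathrm{sea}|\Phi(v)\rangle,\qquad \Delta(z)=\Delta(L,z).
\end{align*}
For a smooth $\Omega(t,x)$ of compact support define
\begin{gather*}
 \Sigma_2=\lim_{\delta\to0}\frac1\pi\int_\delta^\infty\frac{dm}m
 \big[w(m)-w^\vee(m)\big],\qquad
 S_2=\frac1{24\pi}\int dt\,dx\,(\partial\Omega)^2,\\
 \mathcal N=\int dv\,\osc_u\Omega_v ,
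\end{gather*}
where $\osc_u$ is the maximum minus the minimum over $u$.

\medskip\noindent
{\bf Sum rule I.} {\it If $\mathcal N\le4/3$, then
\begin{align}
 \Sigma_2=S_2 .\label{ruleIa}
\end{align}
For $\Omega$ of any size, suppose only that $w(m)$ and $w^\vee(m)$ are finite for
all $m$. Then $\Delta$ has finitely many zeros $z_j$ in $\Im z<0$, counted with
multiplicity, and
\begin{align}
 \Sigma_2=S_2+2\sum_j\arg z_j\pmod{2\pi}.\label{ruleIb}
\end{align}}

The condition on $\mathcal N$ does not bound the action. Placing $n$ disjoint
copies of a bump along the $u$ direction multiplies $S_2$ by $n$ and leaves
$\mathcal N$ unchanged.

The sum rule follows from four properties of $\Delta$, which are established in
the next two subsections.
\begin{enumerate}
\item[(i)] \underline{Analyticity.} $\Delta$ is continuous for $\Im z\le0$,
holomorphic for $\Im z<0$, and $|\Delta|\le1$. On the real axis
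$|\Delta(m^2)|^2=e^{-w(m)}$ and $|\Delta(-m^2)|^2=e^{-w^\vee(m)}$.
\item[(ii)] \underline{Absence of zeros.} If $\int\|\xi_v\|dv<\pi/2$, then
$\Delta(v,z)\ne0$ for all $v$ and $\Im z\le0$. In two dimensions this holds when
$\mathcal N\le4/3$.
\item[(iii)] \underline{Large mass.} Uniformly in $\Im z\le0$,
\begin{align}
 \Delta=1+\frac{iE}z+O(|z|^{-2}),\qquad
 E=\frac1{8\pi}\int dt\,dx\,e^{-2\sigma}
 \Big[\frac{(\Box\sigma)^2}{30}+\frac{(\Box\vartheta)^2}6\Big].
 \label{large}
\end{align}
\item[(iv)] \underline{Zero mass.} For $\mu=e^\Omega$ we have
$\Delta(0)=e^{-iS_2}$. If $\mathcal N\le4/3$, the branch of $\log\Delta$ that
vanishes at infinity equals $-iS_2$ at $z=0$.
\end{enumerate}
Properties (i)--(iii) hold for general $\mu$, with $r$ in place of $m$.

Under either hypothesis of the sum rule, $\Delta$ has no real zeros and tends to
$1$ at infinity. It therefore has finitely many zeros, and we can write
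\begin{align}
 \Delta(z)=e^{F(z)}\prod_j\frac{z-z_j}{z-\bar z_j},\qquad F(z)=O(1/|z|),
 \label{factor}
\end{align}
with $F$ holomorphic in the half-plane and continuous up to its boundary.
Integrate $F(z)/z$ along the real axis, passing below the origin on a small
semicircle, and close the contour in the lower half-plane. This gives
\begin{align*}
 \lim_{\delta\to0}\int_\delta^\infty\frac{dz}z\,[F(z)-F(-z)]=-i\pi F(0).
\end{align*}
On the real axis $\mathrm{Re}\,F=\log|\Delta|$, so $F(0)$ is imaginary. Taking
the real part and using $dz/z=2\,dm/m$ we find $F(0)=-i\Sigma_2$. Now
\eqref{factor} at $z=0$ gives \eqref{ruleIb}. If $\mathcal N\le4/3$, then
$F=\log\Delta$ by (ii), and (iv) gives \eqref{ruleIa}.

\subsection{Pair production state for a finite Weyl factor}\label{s32}

Let $G(v,v')$ be the evolution generated by $zP^-+\hat A_0$. It acts on each
particle by an operator $K^+(v,v')$ and on each hole by an operator $K^-(v,v')$.
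Because $P^-\ge0$, these are contractions for $\Im z\le0$ and $v\ge v'$. Appendix
\ref{appA} constructs them and shows that they are strongly continuous in
$(v,v',z)$ and holomorphic for $\Im z<0$. The state is
\begin{align}
 |\Phi(v)\rangle=\sum_{n\ge0}(-i)^n\!\!\int_{-L<v_1<\dots<v_n<v}\!\!d^nv\;
 G(v,v_n)V(v_n)\cdots G(v_2,v_1)V(v_1)\sea .
 \label{dyson}
\end{align}
A singular value decomposition of $\xi$ gives $B(\xi)=\sum_js_jd_jb_j$. Hence
$\|B(\xi)\Phi\|\le\sum_js_j\|b_j\Phi\|\le\|\xi\|_2\|N^{1/2}\Phi\|$, where $N$
counts pairs. The $n$-th term of \eqref{dyson} is thus bounded by
$(2\ell)^n/\sqrt{n!}$ with $\ell=\int\|\xi_v\|_2dv$. The series converges
uniformly in the closed half-plane for every $\Omega$.

For real $z$, \eqref{dyson} is the usual unitary second quantization of
\eqref{lf} \cite{ruijsenaars,lm}. So $|\Phi(L)\rangle$ is the in-vacuum expanded
in outgoing particles and holes. Together with \eqref{cross} this gives the
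boundary values in (i). The bound $|\Delta|\le1$ extends to the half-plane by the
maximum principle for bounded functions. This proves (i).

The series can be summed in the exponential form of Thouless \cite{thouless},
\begin{align}
 |\Phi(v)\rangle=\Delta(v,z)\,\exp B^\dagger(Z_v)\,\sea .
 \label{state}
\end{align}
Indeed, the anticommutation relations give
\begin{align*}
 Ve^{B^\dagger(Z)}\sea=\big[\tr\xi^\dagger Z
 +B^\dagger(\xi-Z\xi^\dagger Z)\big]e^{B^\dagger(Z)}\sea ,
\end{align*}
so that \eqref{state} solves the evolution equation if
\begin{align}
 Z_v&=-i\int_{-L}^vdv'\,K^+(v,v')\,(\xi-Z\xi^\dagger Z)_{v'}\,K^-(v,v')^T,
 \label{riccati}\\
 \Delta(v,z)&=\exp\Big(-i\int_{-L}^vdv'\tr\xi_{v'}^\dagger Z_{v'}\Big).
 \label{logdelta}
\end{align}
Equation \eqref{riccati} is locally solvable by iteration in the norm
$\|\cdot\|_2$. Since $K^\pm$ are contractions, it implies
\begin{align*}
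 \|Z_v\|\le\int_{-L}^v\|\xi\|(1+\|Z\|^2)\,dv',\qquad
 \|Z_v\|_2\le\int_{-L}^v\|\xi\|_2(1+\|Z\|^2)\,dv' .
\end{align*}
The first inequality gives $\|Z_v\|\le\tan\int_{-L}^v\|\xi\|dv'$. If
$\int\|\xi_v\|dv<\pi/2$, the second then shows that $Z_v$ exists for all $v$. The
$n$-pair component of \eqref{state} has norm at most
$|\Delta|\,\|Z\|_2^n/\sqrt{n!}$. Iterating the evolution equation on
\eqref{state} therefore leaves a vanishing remainder, and \eqref{state} coincides
with \eqref{dyson}. By \eqref{logdelta}, $\Delta(v,z)\neq0$.

Appendix \ref{appB} proves the estimate
\begin{align}
 \|\xi_v\|\le\sqrt{e/2}\;\osc_u\sigma_v+\tfrac12\osc_u\vartheta_v .
 \label{norm}
\end{align}
Since $\frac43\sqrt{e/2}<1.56<\pi/2$, this completes (ii).

\subsection{Evaluation of the two limits and the Weyl anomaly}\label{s33}

We begin with large $z$. The one-pair state $\eta_v=\frac{pq}{p+q}\xi_v$ satisfies
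$P^-\eta_v=\xi_v$. Integrating $\partial_{v'}[G(v,v')\eta_{v'}]$ gives
\begin{align}
 iz\int_{-L}^vG(v,v')\xi_{v'}\,dv'
 =\eta_v-\int_{-L}^vG(v,v')(\partial_{v'}+i\hat A_0)\eta_{v'}\,dv' .
 \label{parts}
\end{align}
The right hand side is bounded independently of $z$. The integral on the left is
the innermost integral of every term of \eqref{dyson} with $n\ge1$. Estimating
the other factors as before, we get
\begin{align}
 \sup_v\big\|\,|\Phi(v)\rangle-\sea\big\|=O(1/|z|).\label{adiab}
\end{align}
Next we integrate $\partial_v\langle\eta_v|\Phi(v)\rangle$ over all $v$ and use
$\Delta-1=-i\int\langle\xi_v|\Phi\rangle dv$. The result is
\begin{align}
 z(\Delta-1)=\int dv\,\big[i\langle(\hat A_0+V)\eta_v|\Phi\rangle
 -\langle\partial_v\eta_v|\Phi\rangle\big]
 =i\int dv\,\langle\eta_v|\xi_v\rangle+O(1/|z|).
 \label{parts2}
\end{align}
Put $p=Qa$ and $q=Q(1-a)$ in \eqref{xi}. The term mixing $f$ and $h$ is odd under
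$a\to1-a$ and drops out. With $\int_0^1a(1-a)(2a-1)^2da=\frac1{30}$ we obtain
\begin{align*}
 \langle\eta_v|\xi_v\rangle=\frac1{4\pi}\int d\lambda
 \Big[\frac{(f'')^2}{120}+\frac{(h')^2}6\Big].
\end{align*}
Inserting $f''=2e^{-2\sigma}\Box\sigma$, $h'=e^{-2\sigma}\Box\vartheta$ and
$d\lambda=e^{2\sigma}du$ proves (iii).

At $z=0$ the field $\psi_R$ does not depend on $v$, and the whole evolution is the
change of frame \eqref{frame}. The frame at $v=L$ is the same as at $v=-L$. All
pairs therefore annihilate again and leave a phase. This is the known Berry phase
of the Virasoro group \cite{polyakov,berry}. We compute it here because we need
its sign and its branch.

Take $\vartheta=0$ and $\sigma=\kappa\Omega$ with $0\le\kappa\le1$. A change of
$\kappa$ moves the frame with the generator $\tilde A=-\frac12(\tilde fp+p\tilde f)$,
where $\tilde f=\partial_\kappa\lambda$. We have $f'=2\kappa\Omega_v$ and
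$\tilde f'=2\Omega$. Let $\tilde H$ be the normal ordered form of $\tilde A$, and
$\tilde\xi$ its pair kernel. The frame determines the state up to a phase, so
\begin{align*}
 i\partial_v|\Phi\rangle=H|\Phi\rangle,\qquad
 i\partial_\kappa|\Phi\rangle=(\tilde H+\gamma)|\Phi\rangle ,
\end{align*}
with a number $\gamma(v,\kappa)$ that vanishes at $v=-L$. The kernels decrease
rapidly and the changes of frame preserve smoothness, so we may differentiate
again. Equality of the mixed derivatives gives
$i\partial_v\gamma=i\partial_\kappa H-i\partial_v\tilde H+[H,\tilde H]$. The same
combination of the one-particle operators $A,\tilde A$ vanishes, since both come
from one family of unitary maps. Only the vacuum expectation value of the
commutator remains:
\begin{align*}
 i\partial_v\gamma=\langle\xi|\tilde\xi\rangle-\langle\tilde\xi|\xi\rangle
 =\frac1{48\pi^2}\int_{-\infty}^\infty dQ\,Q^3\,\overline{\hat f}\,\hat{\tilde f}
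 =\frac i{24\pi}\int f'\tilde f''d\lambda
 =\frac{i\kappa}{6\pi}\int\Omega_u\Omega_v\,du .
\end{align*}
Thus $\gamma(L,\kappa)=2\kappa S_2$. At $v=L$ we have $\tilde H=0$, and therefore
\begin{align}
 \Delta(0)=e^{-i\kappa^2S_2}.\label{phase}
\end{align}

If $\mathcal N\le4/3$, property (ii) applies to every $\kappa\Omega$, and we define
$\log\Delta(v,z)$ by continuity in $v$ from $v=-L$. This logarithm is continuous
in $z$, and it vanishes at $z=\infty$ by \eqref{adiab}. At $z=0$ it is continuous
in $\kappa$ and vanishes for $\kappa=0$. By \eqref{phase} its value at $v=L$,
$\kappa=1$ is $-iS_2$. This proves (iv) and completes the derivation of sum rule I.

The Euclidean continuation of $e^{-iS_2}$ is
$\exp\frac1{24\pi}\int(\nabla\Omega)^2$. Under $\Omega\to\Omega+\omega$ it changes,
to first order, by the factor $J_\omega$ of \cite{hnn}. Sum rule I thus expresses
the finite form of that factor through probabilities alone. The condition
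$\mathcal N<4/3$ is open, so we may vary \eqref{ruleIa} and obtain the Weyl
anomaly:
\begin{align}
 \frac{\delta}{\delta\Omega}\,\frac1\pi\int_0^\infty\frac{dm}m\,(w-w^\vee)
 =-\frac{\Box\Omega}{12\pi}=-\frac{\sqrt{-g}\,R}{24\pi}
 =\sqrt{-g}\,\langle T^\mu_{\ \mu}\rangle .
 \label{anomaly}
\end{align}
Our normalization is $\sqrt{-g}\langle T^\mu_{\ \mu}\rangle=-\delta W/\delta\Omega$,
which differs by a factor $2$ from that of \cite{hnn}. Every local geometry is
covered. Near any point of a two-dimensional space-time there are null
coordinates with $\Omega=O(uv)$, and cutting $\Omega$ off at a distance $\delta$
gives $\mathcal N=O(\delta^2)$.

As a check, the lowest order exponent is
\begin{align*}
 w(m)\simeq\frac{m^2}2\int_{k^2>4m^2}\frac{d^2k}{(2\pi)^2}\,
 |\hat\Omega(k)|^2\sqrt{1-4m^2/k^2}.
\end{align*}
Its integral with $dm/m$ has the weight $k^2/24$ for timelike $k$, and $-w^\vee$
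supplies the same weight for spacelike $k$. So the lowest order of \eqref{ruleIa}
is the spectral sum rule of \cite{cardy,bk,mottola}. The crossed term cannot be
omitted, because $w\ge0$ while $S_2$ takes both signs.

\section{Weyl anomaly in higher dimensions}\label{s4}

In both subsections a momentum of modulus $k$ is conserved. We write
\begin{align}
 m=ke^y,\qquad \rho=y+\Omega,\qquad \nu=\frac{e^{2\rho}}{1+e^{2\rho}},
 \label{vars}
\end{align}
so that $dm/m=dy=d\nu/[2\nu(1-\nu)]$ at fixed $k$ and fixed space-time point.

\subsection{Plane-symmetric Weyl factor in $3+1$ dimensions}

Let $D=4$, and let $\Omega(t,x)$ be smooth with compact support in $(t,x)$. All
quantities are taken per unit transverse area. With $X=\Box\Omega$ and
$Y=(\partial\Omega)^2$, the anomaly-induced action \cite{riegert} of a Dirac
fermion is $-S_4$, where
\begin{align}
 S_4&=\frac1{8\pi^2}\int dt\,dx\Big[\frac1{20}(X+Y)^2-\frac{11}{360}(2XY+Y^2)\Big],
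 \label{S4}\\
 \frac{\delta S_4}{\delta\Omega}&=\frac{\sqrt{-g}}{16\pi^2}
 \Big[\frac{11}{360}E_4+\frac1{30}\Box_gR\Big].\nonumber
\end{align}
Here $E_4$ is the Gauss--Bonnet density and $\Box_g$ is the covariant wave
operator. The coefficients in \eqref{S4} are not used as input below.

\medskip\noindent
{\bf Sum rule II.} {\it For every such $\Omega$,
\begin{align}
 \frac1\pi\int_0^\infty\frac{dm}m\,\big[w(m)+w^\vee(m)\big]\le S_4 ,
 \label{ruleII}
\end{align}
and equality holds if $\mathcal N\le1$.}
\medskip

At transverse momentum $k$ the Dirac Hamiltonian splits into the two blocks
$-i\tau_3\partial_x+me^\Omega\tau_1\pm k\tau_2$, where $\tau_i$ are the Pauli
matrices. These are of the form \eqref{dirac} with $z=k^2$ and $\mu=e^\rho\pm i$.
Crossing exchanges the two signs. Since the transverse measure is $dz/4\pi$, the
left hand side of \eqref{ruleII} equals
\begin{align}
 \frac1{2\pi^2}\sum_\pm\int dy\int_{-\infty}^\infty dz\,
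 \big(-\log|\Delta_{y,\pm}(z)|\big).\label{lhs4}
\end{align}
The integrand is nonnegative, so the order of integration is immaterial.

For a bounded holomorphic function, $\log|\Delta|$ lies below the Poisson integral
of its boundary values. At $z=-iT$ this reads
\begin{align*}
 \frac1\pi\int dz\,\frac{T^2}{z^2+T^2}\big(-\log|\Delta(z)|\big)
 \le-T\log|\Delta(-iT)| .
\end{align*}
Equality holds if $\Delta$ has no zeros in the closed half-plane, because
$\log|\Delta|$ is then bounded and harmonic. Letting $T\to\infty$ and using
\eqref{large}, we get $\int(-\log|\Delta|)dz\le\pi E$. So \eqref{lhs4} is at most
$\frac1\pi\int E\,dy$.

For $\mu=e^\rho\pm i$ we have $e^{-2\sigma}=1-\nu$ and
\begin{align*}
 \Box\sigma=\nu\,[X+2(1-\nu)Y],\qquad
 \Box\vartheta=\mp\sqrt{\nu(1-\nu)}\,[X+(1-2\nu)Y].
\end{align*}
It follows that
\begin{align*}
 \frac1\pi\int E\,dy&=\frac1{8\pi^2}\int dt\,dx\int_0^1d\nu
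 \Big\{\frac\nu{60}[X+2(1-\nu)Y]^2+\frac{1-\nu}{12}[X+(1-2\nu)Y]^2\Big\}\\
 &=\frac1{8\pi^2}\int dt\,dx\Big[\frac{X^2}{20}+\frac{7XY}{180}
 +\frac{7Y^2}{360}\Big]=S_4 .
\end{align*}
Finally $\sigma_v=\nu\Omega_v$ and $\vartheta_v=\mp\sqrt{\nu(1-\nu)}\,\Omega_v$.
Since $\Omega_v$ vanishes for large $|u|$, \eqref{norm} gives
$\int\|\xi_v\|dv\le(\sqrt{e/2}+\frac14)\mathcal N$ for all $y$. This is less than
$\pi/2$ when $\mathcal N\le1$, and (ii) then gives equality in \eqref{ruleII}.

\subsection{Expanding universe in any even dimension}

Let $D=2n$, and let $\Omega(t)$ be smooth with $\dot\Omega$ of compact support.
The initial and final scale factors may differ. The exponent $w$ is now taken per
unit comoving volume. We use the standard adiabatic definition of the anomaly
\cite{adiabatic},
\begin{align}
 \langle T^\mu_{\ \mu}\rangle=-m\langle\bar\Psi\Psi\rangle^{(D)},\label{addef}
\end{align}
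where $\Psi$ is the unrescaled field and $(D)$ selects the term of the adiabatic
expansion with $D$ time derivatives. The right hand side is finite and does not
depend on $m$.

\medskip\noindent
{\bf Sum rule III.} {\it Suppose that $\dot\Omega$ changes sign at most once, or
that $\int|\dot\Omega|dt<2\pi$. Then
\begin{align}
 \frac1\pi\int_0^\infty\frac{dm}m\,w(m)=S_D,\qquad
 \frac{\delta S_D}{\delta\Omega}=\sqrt{-g}\,\langle T^\mu_{\ \mu}\rangle ,
 \label{ruleIII}
\end{align}
where $S_D$ is the local functional \eqref{SD} below. In particular
\begin{align}
 \int_0^\infty\frac{dm}m\,w=
 \begin{cases}
 \dfrac1{24}\displaystyle\int\dot\Omega^2\,dt, & D=2,\\[10pt]
 \dfrac1{2880\pi}\displaystyle\int\big(18\,\ddot\Omega^2+7\,\dot\Omega^4\big)dt,
 & D=4.
 \end{cases}\label{explicit}
\end{align}}

For each momentum the Hamiltonian consists of $2^{n-1}$ copies of
$k(\tau_3+e^\rho\tau_1)$. Put
\begin{align*}
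 ds=\sqrt{1+e^{2\rho}}\,dt,\qquad\theta=\arctan e^\rho,\qquad
 q=\tfrac12\partial_s\theta .
\end{align*}
Write the solution that starts in the sea as $e^{iks}(\alpha e_-+\beta e_+)$, where
$e_\pm$ are the real instantaneous eigenvectors. Then
\begin{align}
 \partial_s\alpha=-q\beta,\qquad \partial_s\beta=-2ik\beta+q\alpha .\label{zs}
\end{align}
At fixed $y$ the function $q$ does not depend on $k$. So \eqref{zs} is a
Zakharov--Shabat system \cite{zs}, and we can follow the usual derivation of its
trace identities. The final value $\alpha(k)$ is entire, and
\begin{align*}
 w=c_D\int_0^\infty dk\,k^{D-2}\big(-\log|\alpha|^2\big),\qquad
 c_D=\frac{2^{n-1}\,\mathrm{vol}(S^{D-2})}{(2\pi)^{D-1}},
\end{align*}
where this integral is taken at fixed $m$.

The ratio $Z=\beta/\alpha$ obeys $\partial_sZ=-2ikZ+q(1+Z^2)$. For $\Im k\le0$ this
gives $|Z|\le\tan\int|q|ds$. Hence $\log\alpha=-\int qZ\,ds$ is holomorphic there
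if $\int|q|ds<\pi/2$, which is the criterion of Klaus and Shaw \cite{klaus}. Our
hypotheses ensure it for every $y$. Since $0<\theta<\pi/2$, an interval on which
$\Omega$ is monotonic contributes less than $\pi/4$, whatever the amount of
expansion. Also $|\dot\theta|\le|\dot\Omega|/2$, so
$\int|q|ds\le\frac14\int|\dot\Omega|dt$.

For large $k$ we have $Z\sim\sum_{j\ge1}Z_j(2ik)^{-j}$, with
\begin{align*}
 Z_1=q,\qquad Z_{j+1}=-\partial_sZ_j+q\sum_{l=1}^{j-1}Z_lZ_{j-l}.
\end{align*}
The sum of the first $J$ terms solves the equation up to $O(|k|^{-J})$. By
Gronwall's inequality it approximates $Z$ to that order, uniformly in
$\Im k\le0$. All $Z_j$ vanish at late times, so for real $k$ the quantity
$\log|\alpha|^2=-\log(1+|Z|^2)$ decreases faster than any power. The even powers
in $\log\alpha$, whose coefficients are real, are therefore absent:
\begin{align*}
 \log\alpha\sim i\sum_{j\ge1}I_j\,k^{1-2j},\qquad
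 I_j=(-1)^{j-1}2^{1-2j}\int qZ_{2j-1}\,ds .
\end{align*}
Deform the integral of $k^{D-2}\log\alpha$ over a large symmetric real interval to
the lower semicircle. Only the $1/k$ term survives. Using
$|\alpha(-k)|=|\alpha(k)|$ we find, at fixed $y$,
$\int_0^\infty k^{D-2}(-\log|\alpha|^2)dk=\pi I_n$. Integration over $y$ gives the
first equation of \eqref{ruleIII}, with
\begin{align}
 S_D=c_D\int_{-\infty}^\infty dy\;I_n .\label{SD}
\end{align}
At fixed $t$ the integrand decays exponentially in $|\rho|$, and the shift
$y\to\rho$ removes the undifferentiated $\Omega$. Thus $S_D$ is the time integral
of a universal polynomial in $\dot\Omega,\ddot\Omega,\dots$ with $D$ derivatives
in each term.

It remains to vary $S_D$. At fixed $k$ and $y$, first order perturbation theory
gives
\begin{align*}
 \delta\Big(ik\int ds+\log\alpha\Big)
 =-i\int dt\;\delta\Omega\;me^\Omega\langle\tau_1\rangle ,
\end{align*}
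where $\langle\tau_1\rangle$ is the normalized in-out matrix element. As
$k\to\infty$ it agrees with the in-in expectation value to all orders. Its
expansion in $1/k$ at fixed $y$ is the adiabatic expansion, because each time
derivative comes with one power of $1/k$. Comparing the terms of order $k^{1-D}$
gives $k^{1-D}\,\delta I_n/\delta\Omega=-me^\Omega\langle\tau_1\rangle^{(D)}$. We
sum this over the modes at fixed $m$, where $|dk/k|=|dy|$. By \eqref{addef},
\begin{align*}
 \sqrt{-g}\,\langle T^\mu_{\ \mu}\rangle
 =-c_D\int_0^\infty dk\,k^{D-2}\,me^\Omega\langle\tau_1\rangle^{(D)}
 =c_D\int dy\,\frac{\delta I_n}{\delta\Omega}=\frac{\delta S_D}{\delta\Omega}.
\end{align*}
This proves \eqref{ruleIII}. The values \eqref{explicit} are computed in appendix
\ref{appC}. They agree with $S_2$ and $S_4$, which were obtained above by a
different slicing of space-time.

\section{Conclusion and outlooks}\label{s5}

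\subsection{Conclusion}

The Dirac sea in a finite Weyl background evolves into the multi-pair state
\eqref{dyson}, which is summed in \eqref{state}. For a massless fermion the pairs
annihilate and leave the anomalous phase. For a massive fermion some of them
escape. Analyticity in $m^2$ ties the phase to the escape probabilities. This
gives the proposal of \cite{hnn} an exact form in which only observable
quantities appear, and extends it beyond two dimensions.

The results have definite limits. They concern free fermions in infinite space.
The backgrounds are conformally flat, so the Weyl-squared part of the anomaly is
not probed. For inhomogeneous $\Omega$ beyond the stated bounds on $\mathcal N$ we
have proved \eqref{ruleIb} and the inequality \eqref{ruleII}, and we do not claim
that zeros are absent there.

\subsection{Outlooks}

The following questions are left open.
\begin{enumerate}
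\item[(1)] Interacting fields. The main ingredients in section \ref{s3} were the
positivity of $P^-$ and the Virasoro commutator. We conjecture that sum rule I has
an analogue for a gapped flow from a conformal theory, with $S_2$ multiplied by
the central charge.
\item[(2)] The zeros $z_j$. A zero can enter the half-plane only when the vacuum
decays with certainty at some mass, in the direct or the crossed background. It
would be useful to characterize this threshold geometrically.
\item[(3)] General Weyl factors in $3+1$ dimensions. Without plane symmetry the
exchange of $t$ and $x$ no longer suffices, and a replacement for $w^\vee$ is
needed.
\end{enumerate}

\appendix

\section{Evolution along the null lines}\label{appA}

The operator $1/p$ in \eqref{lf} is singular. Here we construct the evolution from
ordinary solutions of the Dirac equation.

\smallskip\noindent\underline{Real $z$.}
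Let $z>0$ and take a solution of \eqref{dirac} with Schwartz Cauchy data. By
causality it equals a free incoming solution where $u<-L$ or $v<-L$, and a free
outgoing solution where $u>L$ or $v>L$. On a null line, a free massive solution
with Schwartz data has a Fourier transform that is Schwartz and vanishes to all
orders at $p=0$. Hence $\psi_R$ and $\psi_L$ are Schwartz in $u$, locally uniformly
in $v$. So $\chi$ solves \eqref{lf} in $L^2$, with $p^{-1}\chi=\psi_L/r$. Its norm
is conserved because $\partial_v|\psi_R|^2+\partial_u|\psi_L|^2=0$.

The restrictions of these solutions are dense in $L^2$ on every line $v=v_0$. To
see this, take $\phi\in C_c^\infty$ and add the source $j(v)\phi(u)$ to
$\partial_v\psi_R$, where $j\ge0$ is smooth, has integral $1$ and is supported in
$(v_0-\delta,v_0)$. The retarded minus the advanced solution solves \eqref{dirac},
has compactly supported Cauchy data, and equals the retarded solution on $v=v_0$.
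For the retarded solution the current identity gives $\|\psi_R\|\le\|\phi\|$. Then
$\psi_L$ is locally bounded, uniformly in $\delta$, and so
$\psi_R(u,v_0)=\phi(u)+O(\delta)$ locally. With the norm bound this gives
$\psi_R\to\phi$ in $L^2$.

Thus \eqref{lf} has a unitary propagator $U(v,v';z)$ for $z>0$, and $U(L,-L;z)$ is
the scattering operator up to free evolution. For $z<0$ we use \eqref{cross}. For
$z=0$ the propagator is the change of frame.

\smallskip\noindent\underline{Continuity in real $z$.}
Replace $1/p$ by $p_\epsilon^{-1}=p^{-1}\mathbf 1_{|p|>\epsilon}$. The resulting
propagator $U_\epsilon$ is a bounded perturbation of the change of frame. It
preserves the Sobolev space $H^1$ and is unitary for real $z$. If $\chi$ is one of
the above solutions at $z_0\ne0$, Duhamel's formula gives
\begin{align*}
 \|U_\epsilon(v,-L;z)\chi(-L)-\chi(v)\|
 \le\int_{-L}^L\|(zp_\epsilon^{-1}-z_0p^{-1})\chi\|\,dv'\to0
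\end{align*}
as $(\epsilon,z)\to(0,z_0)$. For $z_0=0$ take a Schwartz solution $\chi$ and
compare instead with $\mathbf 1_{|p|>\delta}\chi$. This function solves the
regularized equation up to an error of norm at most
\begin{align*}
 \|\mathbf 1_{|p|\le\delta}A\chi\|+\|A\mathbf 1_{|p|\le\delta}\chi\|
 +|z|\,\|\chi\|/\delta ,
\end{align*}
which tends to zero if first $z\to0$ and then $\delta\to0$. So
$U_\epsilon(z)\to U(z_0)$ strongly for every real $z_0$, uniformly in $v$. The
limit is unitary, so the inverses converge as well. In particular $U$ is jointly
strongly continuous.

\smallskip\noindent\underline{Complex $z$.}
Subtract from $A$ the part that changes the sign of $p$. By \eqref{xi} this part is
bounded from $L^2$ to $H^1$. The new propagator is a norm convergent Dyson series
around $U_\epsilon$, so it has the same convergence and continuity properties. It
preserves $H^1$ and the sign of $p$. Its restriction to $p>0$ is $K^+_\epsilon$, and
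$K_\epsilon^-$ is obtained by $h\to-h$. These operators are entire in $z$. They are
contractions for $\Im z\le0$, since on $p>0$
\begin{align*}
 \partial_v\|\chi\|^2=2\Im z\;\langle\chi,p_\epsilon^{-1}\chi\rangle\le0 .
\end{align*}
They are therefore the Poisson integrals of their values on the real axis. By
dominated convergence they converge strongly throughout the half-plane. The limits
$K^\pm$ are holomorphic contractions. As Poisson integrals of bounded continuous
functions they are continuous up to the real axis.

The identities \eqref{parts} and \eqref{parts2} follow by differentiating at
$\epsilon>0$ and then letting $\epsilon\to0$. This is allowed because $\eta_v$ is
in $H^1$ in each variable and $(p_\epsilon^{-1}+q_\epsilon^{-1})\eta_v\to\xi_v$ in
$L^2$.

\section{Operator norm of the pair kernel}\label{appB}

The $h$ part of \eqref{xi} is an off-diagonal block of multiplication by $h$. It is
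unchanged if a constant is subtracted from $h$, so its norm is at most
$\frac12\osc h$.

The $f$ part is a block of Calder\'on's commutator \cite{calderon}. We obtain an
explicit constant by the argument known as Uchiyama's lemma \cite{ptw}. For
$\phi_1,\phi_2\in C_c^\infty(0,\infty)$ put
$F_j(\zeta)=(2\pi)^{-1/2}\int\phi_j(p)e^{ip\zeta}dp$, where $\zeta=\lambda+iy$ and,
in this appendix, $y>0$ is the height in the upper half-plane. Let $b$ be the
Poisson extension of $f'$. Using $\int_0^\infty ye^{-2Qy}dy=1/(4Q^2)$ one finds,
for $h=0$,
\begin{align}
 \int\xi(p,q)\phi_1(p)\phi_2(q)\,dp\,dq
 &=-2i\int y\,\partial_{\bar\zeta}b\;(F_1'F_2-F_1F_2')\,d\lambda\,dy,
 \label{bil}\\
 \int y\,|F_j'|^2d\lambda\,dy&=\tfrac14\|\phi_j\|^2 .\nonumber
\end{align}
Choose a constant $b_0$ with $|b-b_0|\le M\equiv\frac12\osc f'=\osc_u\sigma_v$. We
may assume $M>0$. The function $\varphi=(b-b_0)^2/M^2-1$ takes values in $[-1,0]$,
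and
\begin{align*}
 \nabla^2\big(e^\varphi|F_j|^2\big)
 =e^\varphi|F_j|^2\nabla^2\varphi+4e^\varphi|F_j'+F_j\partial_\zeta\varphi|^2
 \ge\frac2{eM^2}|\nabla b|^2|F_j|^2 .
\end{align*}
Multiply by $y$ and integrate. By Green's formula the left hand side becomes
$\int_{y=0}e^\varphi|F_j|^2d\lambda\le\|\phi_j\|^2$. Hence
$\int y|\nabla b|^2|F_j|^2\le\frac e2M^2\|\phi_j\|^2$. Since
$2|\partial_{\bar\zeta}b|=|\nabla b|$, the Cauchy--Schwarz inequality bounds
\eqref{bil} by $\sqrt{e/2}\,M\|\phi_1\|\|\phi_2\|$. This proves \eqref{norm}.

\section{The functional $S_D$ for $D=2$ and $D=4$}\label{appC}

The recursion gives $Z_3=\partial_s^2q+q^3$. Thus $I_1=\frac12\int q^2ds$ and
$I_2=\frac18\int[(\partial_sq)^2-q^4]ds$. In the variables \eqref{vars},
\begin{align*}
 ds=\frac{dt}{\sqrt{1-\nu}},\qquad q=\tfrac12\sqrt\nu\,(1-\nu)\,\dot\Omega,\qquad
 \dot q=\tfrac12\sqrt\nu\,(1-\nu)\big[\ddot\Omega+(1-3\nu)\dot\Omega^2\big].
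\end{align*}
With $c_2=1/\pi$ and $c_4=1/\pi^2$ we obtain
\begin{align*}
 S_2&=\frac1{16\pi}\int dt\,\dot\Omega^2\int_0^1\sqrt{1-\nu}\,d\nu
 =\frac1{24\pi}\int\dot\Omega^2dt,\\
 S_4&=\frac1{64\pi^2}\int dt\int_0^1d\nu\Big\{(1-\nu)^{3/2}
 \big[\ddot\Omega+(1-3\nu)\dot\Omega^2\big]^2
 -\tfrac14\nu(1-\nu)^{5/2}\dot\Omega^4\Big\}\\
 &=\frac1{64\pi^2}\int dt\Big[\frac25\ddot\Omega^2
 +\Big(\frac6{35}-\frac1{63}\Big)\dot\Omega^4\Big]
 =\frac1{8\pi^2}\int dt\Big[\frac{\ddot\Omega^2}{20}
 +\frac{7\dot\Omega^4}{360}\Big],
\end{align*}
where the total derivative $\ddot\Omega\dot\Omega^2$ has been dropped. This is
\eqref{explicit}.

\end{document}
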